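\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Coarsening in time-fractional phase-field models]{Mittag--Leffler holding times and the coarsening rate of time-fractional phase-field models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we determine how fast the time-fractional Cahn--Hilliard equation of order $\alpha\in(0,1)$ can coarsen. Simulations and formal asymptotics predict that its energy per unit volume decays like $t^{-\alpha/3}$. We prove that a time average of the energy is at least $ct^{-\alpha/3}$, in every dimension and uniformly in the size of the system. We show that this order is attained and that the bound fails without averaging. The same lower bound is obtained for time-fractional epitaxial growth with slope selection. The lower bounds follow from an inequality between energy and distance, valid for all semiconvex gradient flows with a singular, completely monotone memory kernel. We derive it by giving the implicit Euler scheme Mittag--Leffler distributed holding times and using that their hazard rate decreases.
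\end{abstract}
\maketitle

\section{Introduction}
A quenched binary mixture separates into domains whose typical size grows with time. The rate of this growth is a long-standing theme in statistical physics, materials science and analysis, see e.g.\ Bray \cite{bray}. For the Cahn--Hilliard equation one expects the energy per unit volume to decay like $t^{-1/3}$. This cannot be true of every solution, because there are stationary patterns. Kohn \& Otto \cite{ko} proved the half of the law that is universal: a time average of the energy cannot decay faster than $t^{-1/3}$, however large the system. Corresponding results for epitaxial growth are due to Kohn \& Yan \cite{ky} and Li \& Liu \cite{ll}.

In media with trapping or memory, the time derivative is often replaced by a Caputo derivative of order $\alpha\in(0,1)$, which leads to
\begin{equation}\label{ch}
\partial_t^\alpha u=\Delta\big(-\Delta u+F'(u)\big)
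\end{equation}
with a double-well potential $F$. Tang et al.\ \cite{tyz} observed numerically that the energy now decays like $t^{-\alpha/3}$, both for \eqref{ch} and for time-fractional epitaxial growth. See Zhao et al.\ \cite{zcw} for further simulations and Tang et al.\ \cite{twy} for a derivation by matched asymptotics. To our knowledge, no rigorous version of this law has been available.

The argument of \cite{ko} does not carry over, since it bounds the speed of the solution at each instant by the rate of energy loss. With memory, that rate need not even have a sign: Fritz \cite{fritz} recently gave a semiconvex energy which fails to be monotone along its fractional flow. It is known that the energy stays below its initial value \cite{tyz}, and that certain time averages and modifications of it decrease, see Quan et al.\ \cite{qty,qtwy}. These results do not limit the speed of the decrease. Slow motion has been studied for the one-dimensional time-fractional Allen--Cahn equation by Cusseddu et al.\ \cite{cfl}.\\

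In this paper we prove that the energy $e(t)$ per unit volume of every periodic solution of \eqref{ch} with well-mixed initial data satisfies
\begin{equation}\label{intro}
\frac{\alpha}{t^\alpha}\int_0^t s^{\alpha-1}e(s)\dd s\ \ge\ c\,t^{-\alpha/3}
\end{equation}
beyond an explicit time, with $c$ independent of the period. We also construct solutions that attain \eqref{intro} up to a constant at any prescribed large time, and solutions for which $e(t)$ itself falls to order $t^{-2\alpha/5}$. Hence $\alpha/3$ is the exact universal exponent, and the averaging is needed. We do not prove that typical initial data coarsen this fast, which as far as we know is open for $\alpha=1$ as well.\\

Our construction resembles one of Albrecher et al.\ \cite{abb}, who replace the exponential holding times of a Markov jump process by Mittag--Leffler ones. This substitutes $z^\alpha$ for $z$ in Laplace transforms and turns an absorption time $W$ into $W^{1/\alpha}S_\alpha$, with an independent stable factor $S_\alpha$. Such a change of clock would convert the exponent $1/3$ into $\alpha/3$, but the factorisation rests on linearity and is not available for \eqref{ch}. The holding times can nevertheless be replaced, if we do so in the implicit Euler scheme. The decreasing hazard rate of the Mittag--Leffler law then gives the lower bound, and its stability under geometric summation gives the matching examples.\\

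We proceed as follows. Section \ref{sec2} collects what we need about holding times and gradient flows. Section \ref{sec3} introduces the semi-Markov scheme and derives its properties, and Section \ref{sec4} transfers them to the flow. Section \ref{sec5} is devoted to coarsening, first for the Cahn--Hilliard equation and then for epitaxial growth. Section \ref{sec6} closes with some open questions.

\section{Background}\label{sec2}
\subsection{Mittag--Leffler holding times}
We write $*$ for convolution on $[0,\infty)$ and $\hat f$ for the Laplace transform of $f$. Throughout, $k$ is a completely monotone function on $(0,\infty)$, integrable at the origin, with $k(0+)=\infty$ and $k(\infty)=0$. We put
\[ g(z)=z\hat k(z),\qquad \Theta(t)=1/k(t). \]
The \emph{Caputo case} is
\[ k(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad g(z)=z^\alpha,\qquad \Theta(t)=\Gamma(1-\alpha)\,t^\alpha . \]
For $\rho>0$, let $\tau_\rho$ be a random variable with
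\begin{equation}\label{lt}
\E\, e^{-z\tau_\rho}=\frac{\rho}{\rho+g(z)},
\end{equation}
and set $k_\rho(t)=\rho\,\Prob(\tau_\rho>t)$ and $g_\rho=\rho g/(\rho+g)$. In the Caputo case $\tau_\rho$ has the Mittag--Leffler distribution of Pillai \cite{pillai}, with $\Prob(\tau_\rho>t)=E_{\alpha,1}(-\rho t^\alpha)$. The use of more general functions $g$ is suggested in \cite{abb}. The following facts are standard.

\begin{lemma}\label{ml}
Formula \eqref{lt} defines a distribution with a completely monotone density $f_\rho$. Its hazard rate $-k_\rho'/k_\rho$ is non-increasing, $k_\rho=f_\rho*k$, and
\begin{equation}\label{tail}
\Prob(\tau_\rho>t)\le \frac{2g(1/t)}{\rho+g(1/t)} .
\end{equation}
As $\rho\to\infty$, we have $\tau_\rho\to0$ in law, and $k_\rho\to k$ and $k_\rho'\to k'$ pointwise on $(0,\infty)$.
\end{lemma}
\begin{proof}
The function $g(z)=\int_0^\infty(1-e^{-zt})(-k'(t))\dd t$ is a complete Bernstein function increasing from $0$ to $\infty$. This class is closed under composition \cite[Ch.~7]{ssv}, so $g_\rho$ is a complete Bernstein function increasing from $0$ to $\rho$. Hence $g_\rho=\rho(1-\hat f_\rho)$ for a completely monotone probability density $f_\rho$, which is \eqref{lt}. Then $k_\rho$ is completely monotone, thus log-convex, and $\hat k_\rho(z)=g_\rho(z)/z=\hat f_\rho(z)\hat k(z)$. Markov's inequality for $1-e^{-\tau_\rho/t}$ gives \eqref{tail}.

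Finally, $\hat f_\rho\to1$ and $\hat k_\rho\to\hat k$, so $\int_0^tk_\rho\to\int_0^tk$ by the continuity theorem. Monotonicity gives $k_\rho\to k$, and convexity gives $k_\rho'\to k'$.
\end{proof}

\subsection{Gradient flows with memory}
Let $H$ be a real Hilbert space and let $\EE:H\to(-\infty,\infty]$ be lower semicontinuous, bounded below and not identically infinite. We assume that $\EE+\frac\Lambda2\|\cdot\|^2$ is convex for some $\Lambda\in\R$, and write $\xi\in\partial\EE(u)$ if
\begin{equation}\label{sub}
\EE(v)\ge\EE(u)+\ip{\xi}{v-u}-\tfrac\Lambda2\|v-u\|^2\qquad\text{for all }v\in H.
\end{equation}
For $n>\max(\Lambda,0)$, let $J_nz$ be the minimiser of $\EE+\frac n2\|\cdot-z\|^2$. It is characterised by $n(z-J_nz)\in\partial\EE(J_nz)$, and $J_n$ has Lipschitz constant $n/(n-\Lambda)$.

Fix $u_0$ with $\EE(u_0)<\infty$. A \emph{solution of the flow} is a function $u\in L^2_{\rm loc}([0,\infty);H)$ for which there is $\xi\in L^2_{\rm loc}([0,\infty);H)$ with
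\begin{equation}\label{flow}
k*(u-u_0)(t)=-\int_0^t\xi(s)\dd s,\qquad \xi(t)\in\partial\EE(u(t))\quad\text{for a.e. }t.
\end{equation}
In the Caputo case this reads $-\partial_t^\alpha u\in\partial\EE(u)$. Under these assumptions a unique solution exists, see Akagi \cite{akagi}. We denote its energy and its averaged energy by
\[ e(t)=\EE(u(t)),\qquad \bar e(t)=\frac1{\Theta(t)}\int_0^te\dd\Theta . \]
In the Caputo case, $\bar e(t)$ is the left-hand side of \eqref{intro}.

\section{A semi-Markov Euler scheme}\label{sec3}
The implicit Euler scheme is $u(t)=J_nu(t-1/n)$. Let us replace its step $1/n$ by the holding time $\tau_n$.

\begin{definition}
For $n>\max(\Lambda,0)$, the \emph{semi-Markov scheme} is
\begin{equation}\label{scheme}
u_n(t)=J_n\big(\E\,u_n(t-\tau_n)\big)\quad(t\ge0),\qquad u_n(t)=u_0\quad(t<0).
\end{equation}
We write $w_n=u_n-u_0$, $e_n=\EE(u_n)$, $\Theta_n=1/k_n$ and $a=J_nu_0-u_0=w_n(0)$.
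\end{definition}

With $B_nw=n(w-f_n*w)=(k_n*w)'$, the scheme says that
\[ \xi_n:=-B_nw_n\in\partial\EE(u_n). \]
The operators $B_n$ are the Yosida approximations of the fractional derivative, a familiar tool for Volterra equations (cf.\ Vergara \& Zacher \cite{vz}).

\begin{lemma}\label{reg}
The scheme has a unique solution that is continuous on $[0,\infty)$. On that half-line $u_n$ and $e_n$ are locally absolutely continuous, and
\[ \xi_n=-k_na-k_n*w_n',\qquad e_n'=\ip{\xi_n}{w_n'}\quad\text{a.e.} \]
\end{lemma}
\begin{proof}
Fix $T$ and choose $\sigma$ with $\theta:=\frac{n}{n-\Lambda}\hat f_n(\sigma)<1$. The map $\Phi w=J_n(u_0+f_n*w)-u_0$ is a contraction of $C([0,T];H)$ for the norm $\sup_te^{-\sigma t}\|w(t)\|$. This gives existence and uniqueness.

If $w$ is absolutely continuous, then so is $\Phi w$, since $(f_n*w)'=f_nw(0)+f_n*w'$. Moreover, $N(w)=\|w(0)\|+\int_0^Te^{-\sigma t}\|w'\|\dd t$ satisfies $N(\Phi w)\le\|a\|+\theta N(w)$. The iterates starting from $0$ therefore have uniformly bounded variation, and so $w_n$ has bounded variation. Then $f_n*w_n$ is absolutely continuous, and so is $w_n=\Phi w_n$. The formula for $\xi_n$ follows.

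With $d=u_n(t)-u_n(s)$, inequality \eqref{sub} gives
\[ \ip{\xi_n(s)}{d}-\tfrac\Lambda2\|d\|^2\le e_n(t)-e_n(s)\le\ip{\xi_n(t)}{d}+\tfrac\Lambda2\|d\|^2 . \]
As $\xi_n$ is continuous, the assertions on $e_n$ follow.
\end{proof}

The next lemma is where the decreasing hazard rate enters. It is close in spirit to the positivity criterion for kernels in \cite{qty}.

\begin{lemma}\label{haz}
For every $v\in L^1(0,T;H)$,
\[ \int_0^T\!\!\int_0^t\frac{k_n(t-s)}{k_n(t)}\,\ip{v(s)}{v(t)}\dd s\dd t\ \ge\ \frac12\Big\|\int_0^Tv\dd t\Big\|^2 . \]
\end{lemma}
\begin{proof}
Let $\lambda=-k_n'/k_n$ be the hazard rate. For $s<t$,
\[ \frac{k_n(t-s)}{k_n(t)}=1+\int_0^s\psi_r(t)\dd r,\qquad \psi_r(t)=\lambda(t-r)\exp\Big(\int_{t-r}^t\lambda\Big). \]
The term $1$ contributes exactly $\frac12\|\int_0^Tv\|^2$. The kernel is bounded, so Fubini's theorem applies, and with $V_r(t)=\int_r^tv$ the remaining part equals
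\[ \frac12\int_0^T\!\!\int_r^T\psi_r(t)\,\frac{\dd}{\dd t}\|V_r(t)\|^2\dd t\dd r . \]
Since $\lambda$ is non-increasing, so is $\psi_r$ on $(r,T)$. Thus $\psi_r$ is a mixture of indicator functions of intervals $(r,b)$, and each of these contributes $\|V_r(b)\|^2\ge0$.
\end{proof}

\begin{theorem}\label{disc}
For all $t\ge0$ we have $e_n(t)\le\EE(u_0)$ and
\begin{equation}\label{discineq}
\tfrac12\|w_n(t)\|^2+\Theta_n(t)e_n(t)\le\frac{\EE(u_0)}{n}+\int_0^te_n\dd\Theta_n .
\end{equation}
\end{theorem}
\begin{proof}
By Lemmas \ref{reg} and \ref{haz},
\begin{align*}
\int_0^t\Theta_ne_n'\dd s&=-\int_0^t\ip{a+\Theta_n\,(k_n*w_n')}{w_n'}\dd s\\
&\le-\ip{a}{w_n(t)-a}-\tfrac12\|w_n(t)-a\|^2=\tfrac12\|a\|^2-\tfrac12\|w_n(t)\|^2 .
\end{align*}
Integrate by parts on the left, with $\Theta_n(0)=1/n$. The definition of $J_n$ gives $e_n(0)+\frac n2\|a\|^2\le\EE(u_0)$, and \eqref{discineq} follows.

Let $y(t)$ be the right-hand side of \eqref{discineq}. Then $(y/\Theta_n)'=\Theta_n'(\Theta_ne_n-y)/\Theta_n^2\le0$, so $e_n\le y/\Theta_n\le\EE(u_0)$.
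\end{proof}

For the examples in Section \ref{sec5} we also need to know how the scheme relaxes in a convex well. The reason behind the next bound is that a geometric sum of Mittag--Leffler variables is again of that type.

\begin{lemma}\label{convex}
Suppose that $\Lambda=-\kappa<0$ and $\xi_0\in\partial\EE(u_0)$. With $q=n/(n+\kappa)$,
\[ \|\xi_n(t)\|\le\|\xi_0\|\,\Prob(\tau_{q\kappa}>t),\qquad t\ge0. \]
\end{lemma}
\begin{proof}
The map $J_n$ has Lipschitz constant $q$ and $u_0=J_n(u_0+\xi_0/n)$, so $\|a\|\le\|\xi_0\|/(n+\kappa)$. By \eqref{scheme}, the measure $m=\|a\|\delta_0+\|w_n'\|\dd t$ satisfies $m\le\|a\|\delta_0+qf_n*m$. Iterating this and using Lemma \ref{reg},
\[ \|\xi_n\|\le k_n*m\le\frac{\|\xi_0\|}{n+\kappa}\;k_n*\sum_{j\ge0}q^jf_n^{*j} . \]
The Laplace transform of the right-hand side is
\[ \|\xi_0\|\,\frac{g_n(z)}{z(\kappa+g_n(z))}=q\|\xi_0\|\,\frac{g(z)}{z(q\kappa+g(z))}, \]
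which is the transform of $q\|\xi_0\|\Prob(\tau_{q\kappa}>t)$.
\end{proof}

\section{An inequality between energy and distance}\label{sec4}
We now let $n\to\infty$. Since the energy appears on both sides of \eqref{discineq}, lower semicontinuity is not enough, and we need the energies to converge.

\begin{theorem}\label{conv}
Let $u$ solve \eqref{flow}. For every $T>0$, we have $u_n\to u$ in $L^2(0,T;H)$ and $e_n\to e$ in $L^1(0,T)$.
\end{theorem}
\begin{proof}
Choose $\sigma>0$ with $g(\sigma)>\Lambda+1$ and put $\ip{v}{w}_\sigma=\int_0^Te^{-2\sigma t}\ip{v}{w}\dd t$. Young's inequality gives
\begin{equation}\label{accr}
\ip{B_nv}{v}_\sigma\ge n(1-\hat f_n(\sigma))\|v\|_\sigma^2=g_n(\sigma)\|v\|_\sigma^2 .
\end{equation}
From $k_n=f_n*k$ and \eqref{flow} we get $B_n(u-u_0)=-f_n*\xi$. Hence $d_n=u_n-u$ satisfies
\begin{equation}\label{diff}
B_nd_n=f_n*\xi-\xi_n .
\end{equation}
By \eqref{sub}, $\ip{\xi_n-\xi}{d_n}\ge-\Lambda\|d_n\|^2$. Testing \eqref{diff} with $d_n$ therefore yields
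\[ (g_n(\sigma)-\Lambda)\|d_n\|_\sigma\le\|f_n*\xi-\xi\|_\sigma . \]
The right-hand side tends to zero because $\tau_n\to0$ in law, and $g_n(\sigma)\to g(\sigma)$. This proves the first assertion.

Next, \eqref{sub} gives $e_n\le e+\ip{\xi_n}{d_n}+\frac\Lambda2\|d_n\|^2$, while \eqref{accr} and \eqref{diff} give $\ip{\xi_n}{d_n}_\sigma\le\ip{f_n*\xi}{d_n}_\sigma\to0$. Along any subsequence with $u_n\to u$ a.e., we have $e\le\liminf e_n\le\EE(u_0)$ a.e. Thus $e$ is bounded and
\[ \limsup_n\int_0^Te^{-2\sigma t}(e_n-e)\dd t\le0 . \]
Along the same subsequence $(e-e_n)^+\to0$ in $L^1$, by dominated convergence. Together these give $e_n\to e$ in $L^1$. Every subsequence contains such a subsequence, so the whole sequence converges.
\end{proof}

\begin{theorem}\label{main}
Let $u$ solve \eqref{flow}. For almost every $t>0$,
\begin{equation}\label{mainineq}
e(t)+\frac{\|u(t)-u_0\|^2}{2\Theta(t)}\ \le\ \bar e(t).
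\end{equation}
The function $\bar e$ is non-increasing and at most $\EE(u_0)$, and for every $t>0$,
\begin{equation}\label{env}
\bar e(t)\ \ge\ \inf_{v\in H}\Big\{\EE(v)+\frac{\|v-u_0\|^2}{2\Theta(t)}\Big\}.
\end{equation}
\end{theorem}
\begin{proof}
Fix $T$ and pass to a subsequence along which $u_n\to u$ and $e_n\to e$ a.e.\ on $(0,T)$. By Lemma \ref{ml}, $\Theta_n'\to\Theta'$ pointwise, and $\int_0^T\Theta_n'=\Theta_n(T)-1/n\to\int_0^T\Theta'$. Scheff\'e's lemma gives $\Theta_n'\to\Theta'$ in $L^1(0,T)$. The $e_n$ are uniformly bounded, so we may pass to the limit in \eqref{discineq} and obtain \eqref{mainineq}.

It follows that $\bar e\,'=(e-\bar e)\Theta'/\Theta\le0$ and that \eqref{env} holds for almost every $t$. In \eqref{env} the left-hand side is continuous and the right-hand side is non-increasing, so approaching $t$ from below gives the inequality for every $t$.
\end{proof}

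\begin{remark}
By \eqref{env}, the averaged energy never falls below the minimal value in a single implicit Euler step of length $\Theta(t)$. For the curve of minimisers of these steps, \eqref{mainineq} is an equality; this is De Giorgi's identity, see \cite[Sec.~3.1]{ags}. For time-fractional phase-field equations, $\bar e$ belongs to the family of decreasing averages found in \cite{qty}. What is new here is the distance term in \eqref{mainineq}.
\end{remark}

\begin{example}
Consider the Caputo case with $H=\R$, $\EE(u)=u^2/2$ and $u_0=1$, so that $u(t)=E_{\alpha,1}(-t^\alpha)$. Multiplying \eqref{mainineq} by $2\Theta(t)$ and letting $t\to\infty$ gives
\[ 1\le\Gamma(1-\alpha)\int_0^\infty E_{\alpha,1}(-x)^2\dd x . \]
As $\alpha\downarrow0$ we have $E_{\alpha,1}(-x)\to1/(1+x)$, with domination by \eqref{tail}, and the right-hand side tends to $1$. The factor $1/2$ in \eqref{mainineq} is thus the best one that is valid for all kernels.
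\end{example}

\section{Coarsening rates}\label{sec5}
In this section all functions live on a torus $(\R/L\mathbb{Z})^d$, and $\fint$ denotes the spatial average. No constant will depend on $L$. Interface width and mobility are set to one by rescaling space and time.

\subsection{The Cahn--Hilliard equation}
Let $F:\R\to[0,\infty]$ be lower semicontinuous and assume that, for some $\gamma,c_F>0$,
\[ F(s)+\tfrac\gamma2s^2\ \text{ is convex},\qquad F(s)\ge c_F(1-|s|)^2 . \]
This covers the quartic potential $\frac14(1-s^2)^2$, the double obstacle potential and, after normalising its minima, the logarithmic double well. Let $H$ be the space $H^{-1}$ of distributions with mean zero, normed by $\|w\|^2=\fint|\nabla\Delta^{-1}w|^2$, and let
\[ \EE(u)=\fint\tfrac12|\nabla u|^2+F(u). \]
We regard $\EE$ as a function of $u-\fint u_0\in H$. Fourier series show that $\fint|\nabla w|^2-\gamma\fint w^2+\frac{\gamma^2}4\|w\|^2\ge0$, so Section \ref{sec2} applies with $\Lambda=\gamma^2/4$. In the Caputo case, \eqref{flow} is equation \eqref{ch}.

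We call $u_0$ \emph{$(\ell,\delta)$-mixed}, where $\ell\ge1$ and $0<\delta\le1$, if
\[ \fint|e^{\ell^2\Delta}u_0|\le1-\delta . \]
In words, its local averages on the scale $\ell$ are not pure phases. Every datum with $\fint|u_0|\le1-\delta$ is $(1,\delta)$-mixed. This includes the small random perturbations of a constant that are used in simulations.

\begin{theorem}\label{thmch}
There is $c>0$, depending only on $d$ and $c_F$, such that for every $(\ell,\delta)$-mixed $u_0$ of finite energy,
\[ \bar e(t)\ge c\,\delta^2\,\Theta(t)^{-1/3}\qquad\text{whenever }\Theta(t)\ge\ell^3 . \]
In the Caputo case this is \eqref{intro}, with constant $c\delta^2\Gamma(1-\alpha)^{-1/3}$.
\end{theorem}
\begin{proof}
We estimate the infimum in \eqref{env} by a variant of the interpolation argument of \cite{ko}. Put $r=\Theta(t)^{1/3}\ge\ell$ and $P=e^{r^2\Delta}$. The heat semigroup contracts $L^1$, so $\fint|Pu_0|\le1-\delta$.

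Let $v$ have finite energy and the same mean as $u_0$, and set $b=\max(-1,\min(1,2v))$. Both $|v-b|$ and $1-|b|$ are at most $|1-|v||\le(F(v)/c_F)^{1/2}$. Moreover,
\[ |\nabla b|=2|\nabla v|1_{\{|v|<1/2\}}\le|\nabla v|^2+4F(v)/c_F , \]
so that $\fint|b-Pb|\le\sqrt{2d}\,r\fint|\nabla b|\le Cr\EE(v)$. By Parseval's identity, $\fint|P(v-u_0)|\le\|v-u_0\|/r$. Hence
\begin{align*}
1&\le\fint\Big((1-|b|)+|b-Pb|+|P(b-v)|+|P(v-u_0)|+|Pu_0|\Big)\\
&\le C\EE(v)^{1/2}+Cr\EE(v)+\|v-u_0\|/r+1-\delta .
\end{align*}
Since $r\ge1$, the number $x=r\EE(v)+\|v-u_0\|^2/(2r^2)$ satisfies $\delta\le C(x+\sqrt x)$, whence $x\ge c\delta^2$. But $x/r$ is the expression minimised in \eqref{env}.
\end{proof}

The bound is not an effect of the initial transient. It forces the energy itself to be large at some late times.

\begin{corollary}\label{late}
Put $c_1=c\delta^2$, let $\Theta(T)\ge\ell^3$, and define $T_1$ by $\Theta(T_1)=c_1\Theta(T)^{2/3}/(2\EE(u_0))$. Then $T_1<T$ and
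\[ \operatorname*{ess\,sup}_{T_1\le t\le T}\ \Theta(t)^{1/3}e(t)\ge c_1/3 . \]
\end{corollary}
\begin{proof}
From $\EE(u_0)\ge\bar e(T)\ge c_1\Theta(T)^{-1/3}$ we get $\Theta(T_1)\le\Theta(T)/2$. If $S$ denotes the supremum, then
\[ c_1\Theta(T)^{2/3}\le\int_0^Te\dd\Theta\le\EE(u_0)\Theta(T_1)+\tfrac32S\,\Theta(T)^{2/3}.\qedhere \]
\end{proof}

\begin{remark}
For constant $u_0$, the functional in \eqref{env} is the Ohta--Kawasaki energy of a diblock copolymer, with long-range interaction of strength $1/\Theta(t)$. The exponent $1/3$ is then the known scaling law of its minimum, cf.\ Choksi \cite{choksi}.
\end{remark}

\begin{example}
For a positive combination of Caputo derivatives of orders $\alpha_1<\dots<\alpha_m<1$, the clock $\Theta(t)$ grows like $t^{\alpha_1}$, and Theorem \ref{thmch} gives the rate $t^{-\alpha_1/3}$. For the distributed-order kernel $k(t)=\int_0^1t^{-\alpha}\Gamma(1-\alpha)^{-1}\dd\alpha$ we have $\Theta(t)\sim\log t$. Coarsening is then at most logarithmic, with $\bar e(t)\ge c\delta^2(\log t)^{-1/3}$ for large $t$ and a possibly smaller $c$.
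\end{example}

\subsection{Optimality}
We next show that Theorem \ref{thmch} cannot be improved, even when $\ell$ and $\delta$ are held fixed. The solutions start from a lamellar pattern in which both phases are slightly impure.

\begin{theorem}\label{sharp}
Consider the Caputo case with $F(s)=\frac14(1-s^2)^2$. There are absolute constants $\delta,C,R_0>0$ with the following property. If $R\ge R_0$ and $L$ is a multiple of $2R$, then there is $u_0$ of finite energy with $\fint|u_0|\le1-\delta$ such that
\begin{equation}\label{upper}
e(t)\le\frac CR+\frac{C}{(1+t^\alpha/R^2)^2}\qquad\text{for a.e. }t>0 .
\end{equation}
\end{theorem}
\begin{proof}
We work with odd $2R$-periodic functions of $x=x_1$, which we identify with their restrictions to $(0,R)$. The space $H$ then becomes $H^{-1}(0,R)$.

\emph{Step 1: a stationary pattern.} Let $U$ minimise $\EE$ over $H_0^1(0,R)$. We may take $0\le U\le1$, and comparison with $\min(1,x,R-x)$ gives $\EE(U)\le C/R$. Since $U''=U^3-U\le0$, the function $U$ is concave, and so
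\begin{equation}\label{slope}
|U'(x)|\min(x,R-x)\le1 .
\end{equation}
Also $U'^2=2F(U)-2F(\max U)$, where $F(\max U)\le\EE(U)\le C/R$. The function $\varphi=\frac12+U-U^2$ takes values in $[\frac12,\frac34]$, and a direct computation gives
\[ -\varphi''+F''(U)\varphi=2U^3-\tfrac32U^2+\tfrac12-4F(\max U)\ge\tfrac38-C/R\ge\tfrac13 \]
for $R\ge R_0$. If $|V-F''(U)|\le\frac19$, it follows that $-\varphi''+V\varphi\ge\frac14$. For $v\in H_0^1(0,R)$ we then have
\begin{equation}\label{coer}
\fint v'^2+Vv^2=\fint\varphi^2\big((v/\varphi)'\big)^2+\frac{-\varphi''+V\varphi}{\varphi}\,v^2\ge\frac13\fint v^2\ge\frac{\|v\|^2}{R^2}.
\end{equation}
In particular, the maximum principle holds for $-\partial_x^2+V$. Comparison with $4\|\mu\|_\infty\varphi$ shows that, for such $v$,
\begin{equation}\label{maxp}
-v''+Vv=\mu\quad\Longrightarrow\quad\|v\|_\infty\le3\|\mu\|_\infty .
\end{equation}

\emph{Step 2: a convex modification.} Let $\eta=1/60$ and let $\langle v\rangle$ be the point of $[-\eta,\eta]$ nearest to $v$. Define $G(x,v)$ by $G(x,0)=G_v(x,0)=0$ and $G_{vv}=F''(U(x)+\langle v\rangle)$, so that $|G_{vv}-F''(U)|\le\frac19$. Put
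\[ \tilde\EE(U+v)=\EE(U)+\fint\tfrac12v'^2+G(x,v),\qquad v\in H_0^1(0,R). \]
This agrees with $\EE(U+v)$ when $\|v\|_\infty\le\eta$. By \eqref{coer}, $\tilde\EE$ satisfies the assumptions of Section \ref{sec2} with $\Lambda=-R^{-2}$.

We have $\xi\in\partial\tilde\EE(U+v)$ exactly when $\xi=-\mu''$ with $\mu=-v''+G_v(x,v)\in H_0^1(0,R)$. In that case $\|\xi\|^2=\fint\mu'^2$, and hence $\|\mu\|_\infty\le R\|\xi\|$. Moreover, $G_v(x,v)=Vv$ with $V$ as in Step 1. By \eqref{maxp} and convexity,
\begin{equation}\label{two}
\|v\|_\infty\le3R\|\xi\|,\qquad \tilde\EE(U+v)-\EE(U)\le\fint\mu v\le3R^2\|\xi\|^2 .
\end{equation}

\emph{Step 3: the solution.} Let $u_0=U+v_0$ with $v_0=-\eta_0\sin(\pi x/R)$ and $0<\eta_0\le\eta$. Then $|u_0|\le1-|v_0|$, so $\fint|u_0|\le1-\delta$ with $\delta=2\eta_0/\pi$. The corresponding function
\[ \mu_0=(\pi^2/R^2+3U^2-1)v_0+3Uv_0^2+v_0^3 \]
vanishes at both endpoints. By \eqref{slope} it satisfies $|\mu_0'|\le C_1\eta_0/R$, with an absolute constant $C_1$. Fix $\eta_0$ so that $3C_1\eta_0\le\eta$.

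Let $u_n$ be the semi-Markov scheme for $\tilde\EE$. By Lemma \ref{convex},
\[ 3R\|\xi_n(t)\|\le\eta\,\Prob(\tau_{q/R^2}>t),\qquad q=\frac{n}{n+R^{-2}} . \]
Hence \eqref{two} gives $\|u_n(t)-U\|_\infty\le\eta$ for all $t$, and the modification of the energy is never active. Thus $\xi_n=-\Delta(-\Delta u_n+F'(u_n))$ on the whole torus, and this is an element of $\partial\EE(u_n)$. For large $n$ it follows that $u_n$ is also the semi-Markov scheme for $\EE$. By \eqref{two} and \eqref{tail},
\[ e_n(t)\le C/R+C(1+qt^\alpha/R^2)^{-2}. \]
Letting $n\to\infty$ and applying Theorem \ref{conv} gives \eqref{upper}.
\end{proof}

\begin{corollary}
In the setting of Theorem \ref{sharp}, the infimum of $\bar e(t)$ over all tori and all $u_0$ of finite energy with $\fint|u_0|\le1-\delta$ lies between two positive multiples of $t^{-\alpha/3}$, for all large $t$. No bound of the form $e(t)\ge ct^{-\alpha/3}$ holds uniformly over these data at large times.
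\end{corollary}
\begin{proof}
The lower bound is Theorem \ref{thmch}. Averaging \eqref{upper} gives $\bar e(t)\le C/R+CR^2/t^\alpha$, and we choose $R=t^{\alpha/3}$. For the last assertion, note that \eqref{upper} gives $e(t)\le Ct^{-2\alpha/5}$ for a.e.\ $t$ with $R^{5/2}\le t^\alpha\le2R^{5/2}$.
\end{proof}

\subsection{Epitaxial growth}
Let now $H=L^2$ with $\|h\|^2=\fint h^2$, and consider the energies
\[ \EE_1(h)=\fint\tfrac12(\Delta h)^2+\tfrac14(1-|\nabla h|^2)^2,\qquad \EE_2(h)=\fint\tfrac12(\Delta h)^2-\tfrac12\log(1+|\nabla h|^2). \]
Their flows are the growth models with and without slope selection considered in \cite{tyz}. On each torus, both satisfy the assumptions of Section \ref{sec2} with $\Lambda=1/4$.

We use the following theorem of Ambrosio et al.\ \cite{adm} and DeSimone et al.\ \cite{dkmo}. Let $Q\subset\R^2$ be a square, let $\varepsilon_j\to0$, and let $\phi_j\in H^2(Q)$ satisfy
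\[ \sup_j\int_Q\varepsilon_j|\nabla^2\phi_j|^2+\varepsilon_j^{-1}(1-|\nabla\phi_j|^2)^2<\infty . \]
Then $(\nabla\phi_j)$ is relatively compact in $L^2(Q)$.

\begin{theorem}
Let the initial height $h_0$ have finite energy.
\begin{enumerate}
\item[(a)] For $\EE_1$ and $d=2$ there are absolute constants $c,C>0$ such that $\bar e(t)\ge c\,\Theta(t)^{-1/3}$ whenever $\Theta(t)\ge C(1+\|h_0\|)^3$.
\item[(b)] For $\EE_2$ and any $d$, we have $\bar e(t)\ge-\frac14\log\Theta(t)-\frac14$ whenever $\Theta(t)\ge\max(1,\|h_0\|^2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The interpolation step is that of \cite{ky}. There are $c_0,r_0>0$ such that, on every square $Q_r$ of side $r\ge r_0$ and for every $h\in H^2(Q_r)$,
\[ r\fint_{Q_r}\big(|\nabla^2h|^2+(1-|\nabla h|^2)^2\big)+r^{-2}\fint_{Q_r}h^2\ge c_0 . \]
Otherwise there would be $r_j\to\infty$ and $h_j$ for which the left-hand side tends to zero. On the unit square, the functions $\phi_j(x)=h_j(r_jx)/r_j$ would satisfy $\phi_j\to0$ in $L^2$ and $|\nabla\phi_j|\to1$ in measure. This contradicts the compactness theorem with $\varepsilon_j=1/r_j$.

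For periodic $h$, we average over all positions of the square and use $\fint|\nabla^2h|^2=\fint(\Delta h)^2$. This gives $4r\EE_1(h)+r^{-2}\|h\|^2\ge c_0$. If in addition $r^2\ge4\|h_0\|^2/c_0$, then
\[ r\EE_1(h)+\frac{\|h-h_0\|^2}{2r^2}\ge\frac{c_0}8 . \]
Take $r=\Theta(t)^{1/3}$ and apply \eqref{env}.

(b) Write $\Theta=\Theta(t)$ and $y=\frac12\|\Delta h\|^2+\|h-h_0\|^2/(2\Theta)$. Then
\[ 1+\fint|\nabla h|^2\le1+\|\Delta h\|\,\|h\|\le1+\sqrt\Theta\,y+\sqrt{2y}\,\|h_0\|\le\sqrt\Theta\,(\tfrac32+2y)\le\tfrac32\sqrt\Theta\,e^{2y}. \]
By Jensen's inequality, the expression minimised in \eqref{env} is at least
\[ y-\tfrac12\log\big(\tfrac32\sqrt\Theta\,e^{2y}\big)\ge-\tfrac14\log\Theta-\tfrac14 .\qedhere \]
\end{proof}

\section{Conclusion}\label{sec6}
We have shown that $\alpha/3$ is the largest exponent with which the averaged energy of the time-fractional Cahn--Hilliard equation can decay from well-mixed data, and that the same exponent limits epitaxial growth with slope selection. Both lower bounds come from comparing the flow with one implicit Euler step of length $1/k(t)$, and this comparison holds because Mittag--Leffler holding times have a decreasing hazard rate.

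Several questions remain. Our extremal solutions depend on the time at which the bound is to be attained, and we do not know whether one solution can follow the rate over a long range of scales, as the simulations suggest. The clock $1/k(t)$ is suited to heavy-tailed memory, and the constant in \eqref{intro} degenerates as $\alpha\uparrow1$, so the result complements \cite{ko} rather than containing it. Finally, with a mobility that depends on the concentration the equation is no longer a gradient flow in a fixed Hilbert space, and the rates predicted for that case in \cite{twy} are not covered.

\end{document}
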